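# How strongly can bound entangled states steer? A square-root law in place of the stronger Peres conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bound entangled states can violate steering inequalities, although no pure entanglement can be distilled from them. We determine the exponent with which this violation can grow. If one of the two systems has dimension $d$, no undistillable state exceeds the local hidden state bound of a steering inequality with positive coefficients by more than a factor $\sqrt d$. Conversely, we construct states with a positive partial transpose that reach the factor $d^{1/2-o(1)}$, using only Pauli measurements on the untrusted side. General states reach $d^{1-o(1)}$, so undistillability halves the exponent of the largest steering robustness. The upper bound also applies to nonlocal games.

---

Some entangled states cannot be converted into pure entanglement by local operations and classical communication, however many copies are available. All entangled states with a positive partial transpose (PPT) are bound entangled in this sense [1]. Peres conjectured that such states violate no Bell inequality [2]. A stronger conjecture [3,4] held that they cannot even be used for steering [5], where one party is trusted.

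Moroder, Gittsovich, Huber and Gühne refuted the stronger conjecture with a two-qutrit state that violates a steering inequality by $0.0029$ [6]. Vértesi and Brunner then refuted the original one [7]. Counterexamples in higher dimensions followed [8,9], again with small violations. More recently, the qutrit examples have been related to unextendible product bases [10] and shown to give a device-independent key [11], and PPT states of almost maximal Schmidt number have been found [12].

These results leave open how large the effect can be. Yin, Marciniak and Horodecki asked whether PPT states allow unbounded steering violations, and obtained bounded violations for two classes of such states [13]. For comparison, a maximally entangled state of dimension $d$ exceeds the classical bound by a factor of order at least $d/\ln d$ [5,14], and no state exceeds it by more than $d$ [15].

In this paper we show that the violation by bound entangled states is unbounded, and we find its exact exponent, which is $1/2$. Thus a quantitative form of Peres' intuition survives: bound entanglement is quadratically weaker for steering than general entanglement.

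***Framework and notation.*** Alice and Bob share a state $\rho$ of finite local dimensions $d_A,d_B$. Alice chooses a setting $x\in\{1,\dots,m\}$ and measures $\{A_{a|x}\}_a$, leaving Bob with $\rho_{a|x}=\operatorname{tr}_A[(A_{a|x}\otimes\mathbb 1)\rho]$. Any operators $Z_{a|x}\ge0$ define a steering inequality $C\le L$, where

$$
C=\sum_{a,x}\operatorname{tr}(Z_{a|x}\rho_{a|x}),\qquad L=\max_{a_1,\dots,a_m}\Big\|\sum_x Z_{a_x|x}\Big\|. \tag{1}
$$

It holds for all ensembles with a local hidden state model, and in particular for all separable states. Every linear steering inequality takes this form after adding multiples of the identity.

Let $V(\rho)$ be the supremum of $C/L$ over all measurements and all such inequalities. By semidefinite duality, $V(\rho)-1$ is the steering robustness of Piani and Watrous [15].

We write $[n]=\{1,\dots,n\}$. Shannon entropy $H$ and mutual information $I$ are taken with natural logarithms.

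***Square-root law.*** Our result has two parts.

**(i)** *Every undistillable state satisfies*
$$
V(\rho)\le\sqrt{\min(d_A,d_B)}. \tag{2}
$$

**(ii)** *For every $\epsilon>0$ there is a constant $\kappa$ such that, for all sufficiently large $d$, some state with $d_B=d\le d_A\le d^\kappa$ satisfies*
$$
\rho=\rho^{T_B},\qquad V(\rho)\ge d^{1/2-\epsilon}. \tag{3}
$$
*Alice needs at most $d^3$ settings, each a joint measurement of commuting Pauli observables.*

Hence the supremum of $V$ over states with smaller local dimension $d$ is $d^{1/2-o(1)}$, both for PPT states and for all undistillable states.

***A bound on all steering inequalities.*** We begin with (i). We have $C=\operatorname{tr}(W\rho)$ with $W=\sum_{a,x}A_{a|x}\otimes Z_{a|x}$. Only two properties of $W$ are needed. It is separable, meaning that it is a sum of products of positive operators. Moreover,

$$
\operatorname{tr}(WS)\le L\operatorname{tr}S\quad\text{for every separable operator }S. \tag{4}
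$$

Both properties are symmetric in the parties, so we may assume $d_B\le d_A$.

Put $s=\rho_A\otimes\mathbb 1$. Every undistillable state obeys the reduction criterion $\rho\le s$ [16]. Taking inverses on the support, the weighted Cauchy–Schwarz inequality familiar from collision entropies [17] gives

$$
C^2=\Big(\operatorname{tr}\big[(s^{1/4}Ws^{1/4})(s^{-1/4}\rho s^{-1/4})\big]\Big)^2
\le\operatorname{tr}(Ws^{1/2}Ws^{1/2})\;\operatorname{tr}(\rho s^{-1/2}\rho s^{-1/2}).
$$

The second factor is at most one, because $s^{-1/2}\rho s^{-1/2}\le\mathbb 1$. For the first, note that both $s^{1/2}Ws^{1/2}$ and $s$ are separable. Applying Eq. (4) twice yields

$$
\operatorname{tr}(Ws^{1/2}Ws^{1/2})\le L\operatorname{tr}(Ws)\le L^2d_B.
$$

This proves (i).

***Strategy for generating large violations.*** In our states Bob holds a partly coherent superposition of *labels*. Each label names some commuting observables of Alice, and Bob also holds a record of their values. We remove the coherence between any two labels whose observables might fail to commute, which makes the state PPT. An orthogonal representation in the sense of Lovász [18] does this at a small cost to the quantum value.

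To bound $L$, we show that a successful hidden state model would assign consistent values to a Mermin–Peres square [19], which is impossible. Finally, a random filter reduces Bob's dimension.

Several tools are borrowed. The use of forbidden intersections to separate orthogonal representations from colourings comes from Ref. [20]. Lovász's method was applied to anticommuting observables in Ref. [21]. The magic square on a subdivided graph $K_{3,3}$ is due to Arkhipov [22]. Our way of finding such a configuration, through conditionally independent copies, follows the forbidden subgraph method for parallel repetition [23].

From now on we fix an integer $q\ge64$, put $R=q^3$, and let a second parameter $n$ grow. All constants, including those in $O(n)$, depend only on $q$.

***Labels and conflicts.*** Let $h$ be a multiple of $8$, and let $\Omega$ be the family of subsets of $[h]$ of size $h/2$. We use the following case of the Frankl–Rödl theorem [24]. There is an absolute constant $c>0$ such that, if no member of $\mathcal F\subseteq2^{[h]}$ meets a member of $\mathcal F'\subseteq2^{[h]}$ in exactly $h/8$ points, then $|\mathcal F||\mathcal F'|\le(4-c)^h$. Since $|\Omega|\ge2^h/(h+1)$, we can fix $h$ so that this intersection size occurs between any two subfamilies of $\Omega$ of density at least $q^{-2}$.

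Define a graph on $\mathcal Y_0=\Omega\times[q]^R$. The vertices $(F,b)$ and $(F',b')$ are adjacent if $|F\cap F'|=h/8$ and the words $b,b'$ differ in all $R$ positions. Let $\mu$ denote density in $\mathcal Y_0$. We claim that

$$
\mu(S)\mu(S')\le3/q^2\quad\text{whenever no edge joins }S\text{ to }S'. \tag{5}
$$

To see this, consider the words whose fibres in $S$, respectively $S'$, have density at least $q^{-2}$ in $\Omega$. Let these two sets of words have densities $\beta,\beta'$. By the choice of $h$, no word in the first set differs everywhere from a word in the second.

The random walk that changes every letter of a word has eigenvalues $(-1/(q-1))^j$, with $j=0$ only for constant functions. Therefore

$$
\beta\beta'\le\frac{\sqrt{\beta(1-\beta)\beta'(1-\beta')}}{q-1}\le\frac{\sqrt{\beta\beta'}\,(1-\sqrt{\beta\beta'})}{q-1},
$$

so $\beta\beta'\le q^{-2}$. As $\mu(S)\le\beta+q^{-2}$ and $\mu(S')\le\min(1,\beta'+q^{-2})$, Eq. (5) follows.

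The set of labels is $\mathcal Y=\mathcal Y_0^n$. Two labels *conflict* if they are adjacent in at least one of their $n$ coordinates. No label conflicts with itself.

To $(F,b)$ we assign the real unit vector $\big(\sqrt{1/3},\sqrt{2/(3h)}\,\chi_F\big)$, where $\chi_F\in\{\pm1\}^h$ is the sign vector of $F$. Adjacent vertices receive orthogonal vectors, since then $\langle\chi_F,\chi_{F'}\rangle=4|F\cap F'|-h=-h/2$. Taking tensor products gives unit vectors $w_y$ for $y\in\mathcal Y$. With $w_*=(1,0,\dots,0)^{\otimes n}$, they satisfy

$$
\langle w_y,w_*\rangle=3^{-n/2},\qquad\langle w_y,w_{y'}\rangle=0\ \text{ if }y,y'\text{ conflict}. \tag{6}
$$

***Conflicts are typical.*** Call a probability distribution on $\mathcal Y$ *spread* if, after removing mass at most $e^{-n}$, it is pointwise at most $(q/4)^n/|\mathcal Y|$. Mixtures of spread distributions are spread.

There is a constant $\gamma\in(0,1]$ with the following property. Say that two labels *conflict strongly* if they are adjacent in at least $\gamma n$ coordinates. Then two independent labels with spread distributions satisfy

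$$
\Pr(\text{no strong conflict})\le3e^{-\gamma n}. \tag{7}
$$

For the proof, first let $Y,Y'$ be arbitrary jointly distributed vertices of $\mathcal Y_0$. There is a constant $\Lambda\ge0$ such that

$$
H(Y,Y')-\ln\frac{4|\mathcal Y_0|^2}{q^2}\le\Lambda\big[I(Y;Y')+\Pr(Y,Y'\text{ adjacent})\big]. \tag{8}
$$

Indeed, if the bracket vanishes, the vertices are independent and no edge joins their supports. The left side is then negative by Eq. (5). So the bracket is strictly positive on the compact set of distributions for which the left side is nonnegative, and continuity gives $\Lambda$. Set $\gamma=1/(2\Lambda+1)$.

Now let $\nu,\nu'$ be the pointwise bounded parts of two spread distributions. Let $p$ be the $\nu\otimes\nu'$ mass of the pairs without a strong conflict, and suppose $p>0$. Draw $(Y,Y')$ from the normalized restriction to these pairs. Then

$$
H(Y,Y')\ge n\ln\frac{16|\mathcal Y_0|^2}{q^2}-\ln\frac1p,\qquad I(Y;Y')\le\ln\frac1p.
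$$

The first inequality follows from the pointwise bound. The second holds because mutual information is at most the relative entropy to any product of measures of mass at most one.

Apply Eq. (8) to each coordinate $t$, conditioned on all earlier coordinates of both labels, and sum. The chain rule gives $\sum_tI(Y_t;Y'_t\mid Y_{<t},Y'_{<t})\le I(Y;Y')$. Hence

$$
n\ln4\le(\Lambda+1)\ln(1/p)+\Lambda\gamma n.
$$

Since $\ln4>1$ and $1-\Lambda\gamma=(\Lambda+1)\gamma$, we get $p\le e^{-\gamma n}$. The removed masses contribute at most $2e^{-n}$, which proves Eq. (7).

***Alice's observables.*** The Mermin–Peres square consists of the real two-qubit observables

$$
(O_{ij})=\begin{pmatrix}
\sigma_1\otimes\mathbb 1&\mathbb 1\otimes\sigma_1&\sigma_1\otimes\sigma_1\\
\mathbb 1\otimes\sigma_3&\sigma_3\otimes\mathbb 1&\sigma_3\otimes\sigma_3\\
\sigma_1\otimes\sigma_3&\sigma_3\otimes\sigma_1&\sigma_2\otimes\sigma_2
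\end{pmatrix}.
$$

Entries in a common row or column commute. Each row multiplies to $\mathbb 1$, while the columns multiply to $\mathbb 1,\mathbb 1,-\mathbb 1$. No nine signs obey these six rules. Call two cells *opposite* if they share neither a row nor a column. There are $18$ unordered opposite pairs.

A *placement* is a family of nine sets $S_{ij}\subseteq\mathcal Y$ such that any two labels taken from opposite cells conflict. Define the constants

$$
K=\big\lceil100\gamma^{-1}\ln(q^4|\mathcal Y_0|)\big\rceil,\qquad k_0=2^K.
$$

There is a list of $g=O(n)$ placements with the following covering property.

**(P)** *Let $T_{ij}$ be nine sets of at most $k_0$ labels each, such that any two labels from opposite cells conflict strongly. Then some listed placement satisfies $T_{ij}\subseteq S_{ij}$ for all $i,j$.*

To construct the list, put $\ell=18k_0^2$ and choose $\lceil\ell n\gamma^{-\ell}\rceil$ independent uniform $\ell$-tuples of coordinates. Given $\ell$ subsets of $[n]$ of size at least $\gamma n$, one tuple meets all of them with probability at least $\gamma^\ell$. The probability that all tuples fail for some choice of these subsets is at most $2^{\ell n}e^{-\ell n}<1$. Fix tuples for which this never happens.

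For each tuple, list all placements whose nine sets depend only on the coordinates in that tuple. There are at most $2^{9|\mathcal Y_0|^\ell}$ of them, so $g=O(n)$.

In the situation of (P) there are at most $\ell$ pairs of labels from opposite cells. Some tuple therefore contains a coordinate of adjacency for each pair. Let $S_{ij}$ consist of all labels that agree on this tuple with a member of $T_{ij}$. This is a listed placement, which proves (P).

Alice receives two qubits for each listed placement, so her dimension is $D=4^g$. A label $y$ *holds* the observable $O_{ij}$ on the qubits of a given placement if $y\in S_{ij}$ for that placement. If two labels do not conflict, all the observables they hold commute.

In particular, the observables held by one label $y$ have joint spectral projectors $P_{y,z}$, where $z$ lists their values. We call $(y,z)$ a *record* if $P_{y,z}\ne0$. A label that holds no observable has a single record, with projector $\mathbb 1$.

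***State and steering inequality.*** Let the records index an orthonormal basis of Bob's space, and define

$$
\rho=\frac1{D|\mathcal Y|}\sum_{(y,z),(y',z')}\langle w_y,w_{y'}\rangle\,P_{y,z}P_{y',z'}\otimes|y,z\rangle\langle y',z'|. \tag{9}
$$

This operator is positive. It is a positive multiple of $\sum_jE_jE_j^\dagger$, where $E_j=\sum_{y,z}(w_y)_j\,P_{y,z}\otimes|y,z\rangle$. Its trace is one because $\sum_zP_{y,z}=\mathbb 1$. Transposing Bob's system reverses the order of the two projectors in each block. They commute unless $y,y'$ conflict, and in that case the block vanishes by Eq. (6). Thus $\rho^{T_B}=\rho$.

A setting $x$ specifies, for every coordinate $t\in[n]$, a position in $[R]$ and a letter in $[q]$. Let $\mathcal B_x$ be the set of labels whose $t$-th word has that letter at that position, for all $t$. There are $m=(qR)^n=q^{4n}$ settings, and $|\mathcal B_x|=q^{-n}|\mathcal Y|$.

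No two labels in $\mathcal B_x$ conflict, so Alice can jointly measure all the observables they hold. Let $A_{a|x}$ be the nonzero projectors of this measurement, of which there are at most $D$. Write $a[y]$ for the values that the outcome $a$ gives to the observables of $y$. The steering inequality is given by

$$
Z_{a|x}=\frac1m|f_{a|x}\rangle\langle f_{a|x}|,\qquad|f_{a|x}\rangle=\frac1{\sqrt{|\mathcal B_x|}}\sum_{y\in\mathcal B_x}|y,a[y]\rangle.
$$

For all sufficiently large $n$, it satisfies

$$
C\ge(3q)^{-n},\qquad L\le(16/q^2)^n. \tag{10}
$$

The first bound is a short calculation. Since $A_{a|x}P_{y,a[y]}=A_{a|x}$ for $y\in\mathcal B_x$, we have

$$
\sum_a\langle f_{a|x}|\rho_{a|x}|f_{a|x}\rangle=\frac{\big\|\sum_{y\in\mathcal B_x}w_y\big\|^2}{|\mathcal Y||\mathcal B_x|}\ge\frac{3^{-n}|\mathcal B_x|}{|\mathcal Y|}=(3q)^{-n},
$$

where the inequality comes from projecting onto $w_*$.

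***Local hidden state bound.*** To prove the second bound in Eq. (10), suppose that some answers $a_x$ give $\|\sum_xZ_{a_x|x}\|>(16/q^2)^n$. We derive a contradiction in three steps.

*First, we construct a random walk on records whose next label is always spread.* Form the bipartite graph that joins each setting $x$ to the records $(y,a_x[y])$ with $y\in\mathcal B_x$. After isolated records are dropped, each side has at most $N=m|\mathcal Y|=(q^4|\mathcal Y_0|)^n$ vertices. The zero-one incidence matrix $M$ obeys

$$
\sum_xZ_{a_x|x}=\frac{MM^T}{R^n|\mathcal Y|}.
$$

Choose nonempty sets $U$ of records and $X$ of settings that maximize $\tau=e(U,X)/\sqrt{|U||X|}$, where $e(U,X)$ counts edges. Then $\|M\|\le\tau(1+\ln N)$, by the following standard argument [25].

A nonnegative unit vector with ordered entries $v_1\ge v_2\ge\dots$ is a combination of the indicator vectors of its $j$ largest entries, with coefficients $v_j-v_{j+1}$. These coefficients satisfy

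$$
\sum_j(v_j-v_{j+1})\sqrt j=\sum_jv_j\big(\sqrt j-\sqrt{j-1}\big)\le\sqrt{1+\ln N}.
$$

Applying this to the two nonnegative leading singular vectors of $M$ gives the bound on $\|M\|$.

Deleting a vertex cannot increase $\tau$. Hence, in the subgraph on $U$ and $X$, each record has degree at least $e(U,X)/(2|U|)$, and each setting has degree at least $e(U,X)/(2|X|)$. For large $n$ we have $4(1+\ln N)^2\le2^n$, and so

$$
\deg(u)\deg(x)\ge\tau^2/4\ge(8R/q^2)^n|\mathcal Y|\qquad(u\in U,\ x\in X). \tag{11}
$$

One step of the walk goes from a record to a uniform neighbouring setting in this subgraph, and then to a uniform neighbouring record. The walk is reversible with respect to the distribution proportional to the degree, which we use as its stationary distribution. Two consecutive records come from the same answer $a_x$. They therefore give the same value to any observable held by both labels.

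Let the current label be $y$. For another label $y'$, possibly equal to $y$, let $\alpha$ be the fraction of the $nR$ letter positions at which the two agree. By the inequality of arithmetic and geometric means, at most $(R\alpha)^n$ of the sets $\mathcal B_x$ contain both. Equation (11) gives

$$
\Pr(\text{next label is }y')\le\frac{(q^2\alpha/8)^n}{|\mathcal Y|}.
$$

For $\alpha\le2/q$ this is at most $(q/4)^n/|\mathcal Y|$. By Hoeffding's inequality, the fraction of labels with $\alpha>2/q$ is at most $e^{-2nR/q^2}=e^{-2qn}$. Together they have probability at most $(q^2e^{-2q}/8)^n\le e^{-n}$. So the next label is spread. By convexity, the same holds after any positive number of steps from any record.

*Second, we find nine paths such that opposite ones conflict strongly.* Let $u_0,u_1,\dots$ be the stationary walk, and put $I_k=I(u_0;u_k)\in[0,\ln N]$. The $K$ differences $I_k-I_{2k}$ with $k=1,2,4,\dots,2^{K-1}$ sum to at most $\ln N$. Thus for some $k<k_0$,

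$$
\Delta:=I_k-I_{2k}\le\gamma n/100.
$$

Draw a stationary record $r$. From it run three independent $k$-step paths $\Gamma_1,\Gamma_2,\Gamma_3$, with endpoints $c_1,c_2,c_3$. Here a path is the sequence of its $k+1$ records. For $\{j,j',l\}=\{1,2,3\}$, the Markov property and reversibility give

$$
I(\Gamma_j;c_{j'}\mid c_l)=I(r;c_{j'})-I(c_l;c_{j'})=\Delta. \tag{12}
$$

Now take three copies of this configuration that share $(c_1,c_2,c_3)$ and are conditionally independent given these endpoints. This produces roots $r_1,r_2,r_3$ and paths $\Gamma_{ij}$ from $r_i$ to $c_j$.

Fix opposite cells $(i,j),(i',j')$, and let $l$ be the remaining column. Then

$$
\begin{aligned}
I(\Gamma_{ij};\Gamma_{i'j'}\mid c_l)
={}&I(\Gamma_{ij};c_{j'}\mid c_l)+I(c_j;\Gamma_{i'j'}\mid c_l,c_{j'})\\
&+I(\Gamma_{ij};\Gamma_{i'j'}\mid c_1,c_2,c_3)\le2\Delta.
\end{aligned} \tag{13}
$$

The first term equals $\Delta$ by Eq. (12). The second is at most $I(c_j;\Gamma_{i'j'}\mid c_l)=\Delta$, because $c_{j'}$ is part of $\Gamma_{i'j'}$. The third vanishes by construction.

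Let $\mathsf P$ be the law of $(c_l,\Gamma_{ij},\Gamma_{i'j'})$. Let $\mathsf Q$ be the law in which $c_l$ is drawn first and the two paths are then drawn independently from their conditional laws given $c_l$. Equation (13) says that the relative entropy of $\mathsf P$ to $\mathsf Q$ is at most $2\Delta$. Let $\mathsf E$ be the event that some label on the first path fails to conflict strongly with some label on the second.

Given $c_l$, each record on either path is distributed as the walk started at $c_l$ after between $k$ and $2k$ steps. Its label is therefore spread. Equation (7) gives

$$
\mathsf Q(\mathsf E)\le3k_0^2e^{-\gamma n}\le e^{-\gamma n/2}
$$

for large $n$. Data processing, applied to the indicator of $\mathsf E$, gives $\mathsf P(\mathsf E)\ln[1/\mathsf Q(\mathsf E)]\le2\Delta+\ln2$. Hence, for large $n$,

$$
\mathsf P(\mathsf E)\le\frac1{25}+\frac{2\ln2}{\gamma n}<\frac1{18}.
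$$

There are only $18$ opposite pairs, so some realization of the nine paths avoids all these events.

*Third, we read off a solution of the magic square.* Apply (P) to the sets of labels on these nine paths. It gives a listed placement in which every label on $\Gamma_{ij}$ holds $O_{ij}$. The value of this observable is then constant along $\Gamma_{ij}$; call it $o_{ij}\in\{\pm1\}$.

The record $r_i$ lies on all three paths of row $i$, and its projector is nonzero. Thus $o_{i1},o_{i2},o_{i3}$ obey the row rule. In the same way, the record $c_j$ enforces the rule for column $j$. No such signs exist. This contradiction completes the proof of Eq. (10).

***Reducing Bob's dimension.*** Bob's space in Eq. (9) is much larger than necessary. We claim that, for every $d$, a filter on his side gives a state $\rho'=\rho'^{\,T_B}$ on $\mathbb C^D\otimes\mathbb C^d$ with

$$
V(\rho')\ge\frac{dC}{3dL+8\ln(2D)}, \tag{14}
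$$

and that Alice's measurements need not change.

Let $G$ be a matrix from Bob's space to $\mathbb C^d$ with independent real standard Gaussian entries. Define

$$
\rho_G=\frac{(\mathbb 1\otimes G)\rho(\mathbb 1\otimes G^T)}{\mathcal N_G},\qquad\mathcal N_G=\operatorname{tr}(G\rho_BG^T).
$$

Since $G$ is real, $\rho_G$ equals its partial transpose. Also $\mathbb E\,\mathcal N_G=d$.

We test $\rho_G$ with the operators $GZ_{a|x}G^T$ and denote their hidden state bound by $L_G$. The quantum value is $C_G/\mathcal N_G$, where

$$
C_G=\frac1m\sum_{a,x}\big\|\rho_{a|x}^{1/2}\,G^TG\,f_{a|x}\big\|^2.
$$

The square root of this expression is a convex function of $G^TG$, whose mean is $d\mathbb 1$. Therefore $\mathbb E\sqrt{C_G}\ge d\sqrt C$.

For $L_G$ we follow the Chevet–Gordon argument [26]. We have $\sqrt{L_G}=\max_{u,t}\langle u,Gt\rangle$. Here $u$ runs over real unit vectors, and $t$ runs over the vectors $m^{-1/2}\sum_x\theta_xf_{a_x|x}$ with real $\theta$ of unit length and arbitrary answers $a_x$. These satisfy $\|t\|^2\le L$, so

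$$
\|u\otimes t-u'\otimes t'\|^2=\|t-t'\|^2+\langle t,t'\rangle\|u-u'\|^2\le\|t-t'\|^2+L\|u-u'\|^2.
$$

The Sudakov–Fernique inequality states that a centred Gaussian process with smaller mean-square increments has a smaller expected maximum [26]. We compare with $\sqrt L\langle\xi,u\rangle+\langle\zeta,t\rangle$, where $\xi,\zeta$ are independent standard Gaussian vectors. This gives

$$
\mathbb E\sqrt{L_G}\le\sqrt{dL}+\Big(\frac1m\sum_x\mathbb E\max_a\langle\zeta,f_{a|x}\rangle^2\Big)^{1/2}\le\sqrt{dL}+\sqrt{4\ln(2D)}.
$$

The last step uses Jensen's inequality, the bound $D$ on the number of outcomes, and $\mathbb E\exp(\langle\zeta,f\rangle^2/4)=\sqrt2$ for real unit vectors $f$.

The function $G\mapsto\sqrt{L_G}$ is $\sqrt L$-Lipschitz, so its variance is at most $L$ by the Gaussian Poincaré inequality. It follows that $\mathbb EL_G\le3dL+8\ln(2D)$.

Finally, $\mathbb E\sqrt{\mathcal N_GL_G}\le\sqrt{d\,\mathbb EL_G}$, and $\mathcal N_GL_G>0$ almost surely. Comparing with $\mathbb E\sqrt{C_G}\ge d\sqrt C$, we find a matrix $G$ with $C_G/(\mathcal N_GL_G)\ge dC/\mathbb EL_G$. This proves Eq. (14).

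It remains to choose the parameters. Given a large $d$, take $n$ with $(q^2/16)^n\le d<(q^2/16)^{n+1}$. By Eq. (10), $dC\ge(q/48)^n$ and $dL\le q^2/16$. Since $\ln D=O(n)=O(\ln d)$, Eq. (14) becomes

$$
V(\rho')\ge c_q\,\frac{d^{\,\eta(q)}}{\ln d},\qquad\eta(q)=\frac{\ln(q/48)}{2\ln(q/4)},
$$

with a constant $c_q>0$. As $\eta(q)\to1/2$, a sufficiently large fixed $q$ gives Eq. (3).

Alice's dimension $D=e^{O(n)}$ is polynomial in $d$, and idle qubits can be added to ensure $d_A\ge d$. The number of settings is $q^{4n}\le d^3$ because $q\ge64$. This proves (ii). The resulting states are PPT and steerable, and hence bound entangled.

***Conclusion.*** The largest steering robustness of bound entangled states with smaller local dimension $d$ is $d^{1/2-o(1)}$. This answers the question of Ref. [13] affirmatively and replaces the small violation of Ref. [6] by one with the optimal exponent. Since $C\ge0$ for every state, our examples remain steerable when mixed with an arbitrary state, as long as their weight exceeds $d^{-1/2+\epsilon}$. In the other direction, a ratio $C/L>\sqrt{d_B}$ certifies distillability without any trust in Alice's measurements.

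The upper bound also holds for Bell inequalities with nonnegative coefficients, because their Bell operators are separable and satisfy Eq. (4) with $L$ the local bound. An undistillable state thus improves on the classical winning probability of a nonlocal game by at most a factor $\sqrt d$.

We have not shown that the exponent $1/2$ is attained in the Bell scenario. It also remains open whether the factor $d^{-o(1)}$ can be removed, and whether $d_A=d_B$ suffices; in our construction $\kappa$ grows rapidly as $\epsilon$ decreases.

---

[1] M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev. Lett. **80**, 5239 (1998).

[2] A. Peres, Found. Phys. **29**, 589 (1999).

[3] M. F. Pusey, Phys. Rev. A **88**, 032313 (2013).

[4] P. Skrzypczyk, M. Navascués, and D. Cavalcanti, Phys. Rev. Lett. **112**, 180404 (2014).

[5] H. M. Wiseman, S. J. Jones, and A. C. Doherty, Phys. Rev. Lett. **98**, 140402 (2007).

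[6] T. Moroder, O. Gittsovich, M. Huber, and O. Gühne, Phys. Rev. Lett. **113**, 050404 (2014).

[7] T. Vértesi and N. Brunner, Nat. Commun. **5**, 5297 (2014).

[8] S. Yu and C. H. Oh, Phys. Rev. A **95**, 032111 (2017).

[9] K. F. Pál and T. Vértesi, arXiv:1704.08600.

[10] G. Singh and M. Banik, arXiv:2610.19905.

[11] T. Vértesi, arXiv:2612.50674.

[12] N. Johnston and B. Lovitz, arXiv:2609.11849.

[13] Z. Yin, M. Marciniak, and M. Horodecki, arXiv:1405.1945.

[14] C.-Y. Hsieh, Y.-C. Liang, and R.-K. Lee, Phys. Rev. A **94**, 062120 (2016).

[15] M. Piani and J. Watrous, Phys. Rev. Lett. **114**, 060404 (2015).

[16] M. Horodecki and P. Horodecki, Phys. Rev. A **59**, 4206 (1999).

[17] R. Renner, Ph.D. thesis, ETH Zürich (2005), arXiv:quant-ph/0512258.

[18] L. Lovász, IEEE Trans. Inf. Theory **25**, 1 (1979).

[19] N. D. Mermin, Phys. Rev. Lett. **65**, 3373 (1990); A. Peres, Phys. Lett. A **151**, 107 (1990).

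[20] D. Karger, R. Motwani, and M. Sudan, J. ACM **45**, 246 (1998); J. Kleinberg and M. X. Goemans, SIAM J. Discrete Math. **11**, 196 (1998).

[21] C. de Gois, K. Hansenne, and O. Gühne, arXiv:2207.02197; M. B. Hastings and R. O'Donnell, arXiv:2110.10701.

[22] A. Arkhipov, arXiv:1209.3819.

[23] J. Hązła, T. Holenstein, and A. Rao, arXiv:1604.05757.

[24] P. Frankl and V. Rödl, Trans. Amer. Math. Soc. **300**, 259 (1987); see also D. Ellis, arXiv:2107.06371, Theorem 2.11.

[25] B. Bollobás and V. Nikiforov, Discrete Math. **285**, 17 (2004).

[26] M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, 1991), Sec. 3.3; R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018), Secs. 7.2 and 8.7.
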